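\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=160mm, totalheight=247mm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfFS}{\mathbf{FS}}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
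\newcommand{\zero}{\mathbf 0}
\newcommand{\Otp}{\mathcal O^+_3}
\newcommand{\Fthree}{\mathcal F_3}

\title{\textbf{Critical connectedness of arithmetical \\ discrete planes by quadratic descent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An arithmetical discrete plane may or may not be $2$-connected at its connecting thickness.
For zero intercept, Berth\'e, Jamet, Jolivet and Proven\c cal characterized the normal vectors for which it is.
We give a short self-contained proof of their theorem.
A step of the fully subtractive algorithm induces a map between discrete planes
that preserves connected components and changes at most one coordinate of a point.
An explicit integer-valued quadratic function decreases whenever this map moves a point,
and it is nonnegative on the critical planes concerned.
Every point is therefore driven to the origin.
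The argument uses neither substitutions nor rewriting, and it does not depend on the dimension.
\end{abstract}

\section{Introduction}

This paper is about arithmetical discrete planes through the origin that lie at the threshold of $2$-connectedness.
Such a plane is the set of points $\bfx\in\bbZ^3$ with $0\leq\langle\bfx,\bfv\rangle<\Omega(\bfv)$,
where $\Omega(\bfv)$ is the infimum of the thicknesses giving a $2$-connected set
(Definitions~\ref{def:plane} and~\ref{def:omega}).
The question is whether this infimum is attained.

The study of $\Omega(\bfv)$ goes back to~\cite{BB04}, and it was shown in~\cite{JT09,DJT09}
that the fully subtractive algorithm computes it.
Berth\'e, Jamet, Jolivet and Proven\c cal~\cite{BJJP} then found all the vectors for which the infimum is attained.
The difficult case is the set $\Fthree$ of vectors whose iterates all satisfy the strict triangle inequalities.
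They treat it by building connected finite patterns and proving that these grow in every direction,
by means of dual substitutions, coverings, annuli and several inspections of cases.
Our aim is a much shorter proof of their full characterization, Theorem~\ref{thm:main} below.

We do not generate the plane. We take one of its points and follow it along the algorithm.
In Section~\ref{sec:red}, we check that connected components are preserved by a map that replaces one coordinate
of $\bfx$ by $s$ or $s-1$, where $s$ is the sum of the coordinates.
In Section~\ref{sec:descent}, we observe that any such replacement that changes $\bfx$ decreases the integer
\[
E(\bfx)=\sum_j x_j-2\sum_{i<j}x_ix_j,
\]
which is nonnegative on the planes under consideration.
The point thus stops moving, and it can only stop at the origin or next to it.
The remaining cases are settled in Section~\ref{sec:main}.
We use no earlier result on discrete planes or on the algorithm: the few known facts that we need are proved again.

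The closest earlier work, besides~\cite{BJJP}, is that of Domenjoud, Proven\c cal and Vuillon~\cite{DPV14},
who extended the characterization to all dimensions.
Their approach, continued in~\cite{DLV19} for nonzero intercepts, also builds the plane from growing patterns,
those of~\cite{DV12}. It relies on a numeration system, the $\Delta$-numeration,
in which one computes with a rewriting system (see~\cite{LD25}).
The link between connectedness and finite expansions also appears in~\cite{BDJP}.
Here the function $E$ replaces both the patterns and the rewriting.
Two of our ingredients have antecedents for points with $\langle\bfx,\bfv\rangle=0$.
Identity~\eqref{eq:mean} is used for such points by Avila and Delecroix~\cite{AD15} and, after them,
in~\cite[Proposition~2.10]{BJJP}.
For $d=3$, the quadratic part of $E$ is, up to a factor $2$ and a linear change of variables,
the form with which Dynnikov, Hubert and Skripchenko~\cite[Proposition~2.1]{DHS}
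prove rational independence in the Rauzy gasket.
What we add is the linear term, which makes the descent work on the whole discrete plane.
To our knowledge, this route to connectedness is new.

\section{Definitions and elementary facts}

\subsection{Discrete planes and connecting thickness}

We work in dimension $d\geq2$, so as to treat lines and planes together.
The canonical basis is $(\bfe_1,\dots,\bfe_d)$, and $\bfv=(v_1,\dots,v_d)$ is always a nonzero vector
with nonnegative real coordinates. The \emph{height} of $\bfx\in\bbZ^d$ is $\langle\bfx,\bfv\rangle$.
We call $\bfv$ \emph{irrational} if $\dim_\bbQ(v_1,\dots,v_d)\geq2$.
The heights form a subgroup of $\bbR$, which is dense if $\bfv$ is irrational and cyclic otherwise.

\begin{defi}[Arithmetical discrete plane~\cite{Rev91}]
\label{def:plane}
For $\omega\in\bbR$, the plane of normal vector $\bfv$ and thickness $\omega$ is
$\frakP(\bfv,\omega)=\{\bfx\in\bbZ^d : 0\leq\langle\bfx,\bfv\rangle<\omega\}$.
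\end{defi}

\begin{defi}[Connectedness, connecting thickness]
\label{def:omega}
We view a subset of $\bbZ^d$ as a graph, in which $\bfx$ and $\bfy$ are adjacent when $\|\bfx-\bfy\|_1=1$.
Two points are \emph{joined} if they lie in the same component.
The subset is \emph{connected} if it is nonempty and any two of its points are joined; for $d=3$, this is $2$-connectedness.
We set
\[
\Omega(\bfv)=\inf\{\omega : \frakP(\bfv,\omega)\text{ is connected}\}.
\]
\end{defi}

The following bounds are known (see~\cite{JT09} and~\cite[Lemma~5.3]{BJJP}).
The first one shows that $\Omega(\bfv)$ is finite.

\begin{lemm}[Bounds on the thickness]
\label{lem:bounds}
\leavevmode
\begin{enumerate}
\item If $v_k>0$ and $\omega\geq\|\bfv\|_\infty+v_k$, then $\frakP(\bfv,\omega)$ is connected.
\item If $\bfv$ is irrational and $\frakP(\bfv,\omega)$ is connected, then $\omega>\|\bfv\|_\infty$.
\end{enumerate}
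\end{lemm}

\begin{proof}
1. Each line $\bfx+\bbZ\bfe_k$ meets the plane in a segment of consecutive points,
and this segment contains a point $\bfy$ of height in $[0,v_k)$.
For every $j$, the point $\bfy+\bfe_j$ is in the plane.
Hence the segments on the lines through $\bfx$ and $\bfx+\bfe_j$ are joined, for all $\bfx$ and $j$.

2. Suppose that $0<\omega\leq v_j$. No two points of the plane differ by $\bfe_j$,
so $x_j=0$ on the component of $\zero$.
Choose $i\neq j$ with $v_i>0$. By Dirichlet's pigeonhole argument, there are integers $q\geq1$ and $p$
with $|qv_j+pv_i|<\omega$. One of the points $\pm(q\bfe_j+p\bfe_i)$ is then in the plane, and it is not joined to $\zero$.
\end{proof}

\subsection{The fully subtractive algorithm}

\begin{defi}[Pivot, recurrent index]
The \emph{pivot} of $\bfv$ is the least index $k$ such that $v_k=\min_jv_j$.
The vector $\bfFS(\bfv)$ is obtained by subtracting $v_k$ from all the other coordinates.
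For $n\in\bbN=\{0,1,\dots\}$, we write $\bfv^{(n)}=\bfFS^n(\bfv)$,
and we let $k_n$ be the pivot and $\delta_n$ the least coordinate of $\bfv^{(n)}$.
An index is \emph{recurrent} if it equals $k_n$ for infinitely many $n$.
The vector $\bfv$ is \emph{regular} if $\delta_n>0$ for all $n$.
\end{defi}

The coordinates of $\bfv^{(n)}$ generate the same group as those of $\bfv$.
In particular, $\bfv^{(n)}$ is irrational if and only if $\bfv$ is.

The \emph{ordered} algorithm $\bfF$ acts on $\Otp=\{\bfv\in\bbR^3 : 0\leq v_1\leq v_2\leq v_3\}$
by applying $\bfFS$ and then sorting the coordinates.
Thus $\bfF^n(\bfv)$ is the nondecreasing rearrangement of $\bfv^{(n)}$.
Permuting coordinates affects neither connectedness nor $\Omega$,
so we need $\bfF$ only to state the theorem. We set
\[
\Fthree=\{\bfv\in\Otp : \bfF^n(\bfv)_1+\bfF^n(\bfv)_2>\bfF^n(\bfv)_3\text{ for all }n\in\bbN\}.
\]

\begin{lemm}
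\label{lem:regular}
Let $\bfv$ be regular. Then $\delta_n\to0$, the vector $\bfv$ is irrational,
at least two indices are recurrent, and $v^{(n)}_j\to0$ for every recurrent index $j$.
\end{lemm}

\begin{proof}
We have
\begin{equation}
\label{eq:norm}
\|\bfv^{(n+1)}\|_1=\|\bfv^{(n)}\|_1-(d-1)\delta_n,
\end{equation}
so $\delta_n\to0$. The $\delta_n$ are positive heights, so the group of heights is not cyclic.
If $k_n$ were eventually constant, then $\delta_n$ would be too, which is impossible.
Finally, $v^{(n)}_j$ is nonincreasing in $n$, and it equals $\delta_n$ whenever $k_n=j$.
\end{proof}

\section{Reducing discrete planes by translations}
\label{sec:red}

In this section we describe the effect of one step of the algorithm on the points of a plane.
This is a pointwise form of the reduction of~\cite{JT09,DJT09}.
Let $k$ be the pivot of $\bfv$, let $\bfv'=\bfFS(\bfv)$, and write $s(\bfx)=x_1+\dots+x_d$.

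\begin{defi}[Reduction map]
For $\bfx\in\bbZ^d$, let $\varepsilon(\bfx)=1$ if $\langle\bfx,\bfv\rangle\geq v_k$, and $\varepsilon(\bfx)=0$ otherwise.
The point $\varphi_\bfv(\bfx)$ is obtained from $\bfx$ by replacing $x_k$ by $s(\bfx)-\varepsilon(\bfx)$.
\end{defi}

\begin{prop}
\label{prop:red}
Assume that $\omega\geq2v_k>0$. Then $\varphi_\bfv$ maps $\frakP(\bfv,\omega)$ onto $\frakP(\bfv',\omega-v_k)$ and fixes $\zero$.
Two points are joined in the first plane if and only if their images are joined in the second.
\end{prop}

\begin{proof}
Let $L$ be the automorphism of $\bbZ^d$ that replaces $x_k$ by $s(\bfx)$.
Then $\langle L\bfx,\bfv'\rangle=\langle\bfx,\bfv\rangle$.
Moreover $L\bfb_j=\bfe_j$ for all $j$, where $\bfb_k=\bfe_k$ and $\bfb_j=\bfe_j-\bfe_k$ for $j\neq k$.
Hence $L$ is an isomorphism from the graph $Q$, with vertex set $\frakP(\bfv,\omega-v_k)$
and edges $\{\bfy,\bfy+\bfb_j\}$, onto $\frakP(\bfv',\omega-v_k)$.
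Since $\varphi_\bfv=L\circ\rho$ with $\rho(\bfx)=\bfx-\varepsilon(\bfx)\bfe_k$,
it suffices to prove the statement for $\rho$, from $P=\frakP(\bfv,\omega)$ to $Q$.
We have $\rho(\zero)=\zero$, and $\rho(P)\subseteq Q$ because $v_k\leq\omega-v_k$.
The map is onto because $\rho(\bfy+\bfe_k)=\bfy$ for $\bfy\in Q$.

Let $\{\bfx,\bfx+\bfe_j\}$ be an edge of $P$.
As $v_j\geq v_k$, we have $\bfx\in Q$ and $\rho(\bfx+\bfe_j)=\bfx+\bfe_j-\bfe_k$.
This point and $\rho(\bfx)$ are both equal or adjacent to $\bfx$ in $Q$.
So points joined in $P$ have images joined in $Q$.

Conversely, let $\{\bfy,\bfy+\bfb_j\}$ be an edge of $Q$. If $j=k$, it is an edge of $P$.
Otherwise, the point $\bfy+\bfe_j=(\bfy+\bfb_j)+\bfe_k$ lies in $P$ and is adjacent in $P$ to both of its ends.
So points joined in $Q$ are joined in $P$.
It remains to note that each $\bfx\in P$ is equal or adjacent to $\rho(\bfx)$ in $P$.
\end{proof}

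\begin{coro}[\cite{JT09,DJT09}]
\label{cor:red}
Let $\bfv$ be irrational and $\omega\in\bbR$.
Then $\frakP(\bfv,\omega)$ is connected if and only if $\frakP(\bfv',\omega-v_k)$ is.
Hence $\Omega(\bfv')=\Omega(\bfv)-v_k$, and the planes $\frakP(\bfv^{(n)},\Omega(\bfv^{(n)}))$, $n\in\bbN$,
are either all connected or all disconnected.
\end{coro}

\begin{proof}
The cases $v_k=0$ and $\omega\leq0$ are trivial, so by Proposition~\ref{prop:red} we may assume that $0<\omega<2v_k$.
We show that neither plane is connected.
For the second one, this follows from Lemma~\ref{lem:bounds}, since $\omega-v_k<v_k=v'_k$.
For the first one, the intervals $(0,\omega)$ and $(\omega-v_k,v_k)$ both contain $\omega/2$,
so by density some height lies in both.
A point of that height is a nonzero isolated point of $\frakP(\bfv,\omega)$.
\end{proof}

\section{Descent to the origin with a quadratic function}
\label{sec:descent}

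This section contains the heart of the proof, namely the following statement.

\begin{prop}
\label{prop:descent}
If $\bfv$ is regular and every index is recurrent, then $\frakP(\bfv,\Omega(\bfv))$ is connected.
\end{prop}

We prove it at the end of Section~\ref{subsec:E}, after computing the thickness of the successive planes.

\subsection{Margins of the critical planes}
\label{subsec:margins}

Let $\bfv$ be regular. We write
\[
\omega_n=\Omega(\bfv^{(n)}),\qquad \frakP_n=\frakP(\bfv^{(n)},\omega_n),\qquad a^{(n)}_j=\omega_n-v^{(n)}_j,
\]
and we call the numbers $a^{(n)}_j$ the \emph{margins}. Lemma~\ref{lem:bounds} gives
\begin{equation}
\label{eq:min}
0\leq\min_ja^{(n)}_j=\omega_n-\|\bfv^{(n)}\|_\infty\leq\delta_n.
\end{equation}
Corollary~\ref{cor:red} gives $\omega_{n+1}=\omega_n-\delta_n$, and therefore
\begin{equation}
\label{eq:step}
a^{(n+1)}_j=a^{(n)}_j\quad\text{if }j\neq k_n,
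\qquad
a^{(n+1)}_{k_n}=a^{(n)}_{k_n}-\delta_n=\omega_n-2\delta_n.
\end{equation}

\begin{lemm}
\label{lem:margins}
Assume that $\bfv$ is regular and every index is recurrent.
Then all the margins are positive, and $\omega_n=\|\bfv^{(n)}\|_1/(d-1)=\sum_ja^{(n)}_j$ for all $n$.
\end{lemm}

\begin{proof}
For each $j$, the sequence $(a^{(n)}_j)_n$ is nonnegative and nonincreasing, and it drops infinitely often.
So it is positive.
By Lemma~\ref{lem:regular} and~\eqref{eq:min}, both $\bfv^{(n)}$ and $\omega_n$ tend to zero.
By~\eqref{eq:norm}, the number $\|\bfv^{(n)}\|_1-(d-1)\omega_n$ does not depend on $n$, so it vanishes.
Finally, $\sum_ja^{(n)}_j=d\omega_n-\|\bfv^{(n)}\|_1=\omega_n$.
\end{proof}

\subsection{The function $E$}
\label{subsec:E}

For $\bfx\in\bbZ^d$ and $s=s(\bfx)$, we define the integer
\[
E(\bfx)=\sum_jx_j-2\sum_{i<j}x_ix_j=\sum_jx_j^2-s(s-1).
\]

\begin{lemm}[Decrease]
\label{lem:decrease}
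Let $\bfx'$ be obtained from $\bfx\in\bbZ^d$ by replacing a coordinate $x_k$ by $s(\bfx)-\varepsilon$,
with $\varepsilon\in\{0,1\}$. If $\bfx'\neq\bfx$, then $E(\bfx')<E(\bfx)$.
\end{lemm}

\begin{proof}
Let $r=\sum_{j\neq k}x_j$. As a function of $x_k$ alone, $E$ is affine with slope $1-2r$.
The replacement adds $r-\varepsilon$ to $x_k$, so
\[
E(\bfx)-E(\bfx')=(r-\varepsilon)(2r-1).
\]
If $r>\varepsilon$, then $r\geq1$ and both factors are positive.
If $r<\varepsilon$, then $r\leq0$ and both are negative.
\end{proof}

\begin{lemm}[Nonnegativity]
\label{lem:nonneg}
Assume that $\bfv$ is regular and every index is recurrent, and let $\bfx\in\frakP_n$.
Then $x_i\geq s(\bfx)$ for some $i$, and $E(\bfx)\geq0$.
\end{lemm}

\begin{proof}
Write $s=s(\bfx)$ and $a_j=a^{(n)}_j$. By Lemma~\ref{lem:margins}, the $a_j$ are positive with sum $\omega_n$, so
\begin{equation}
\label{eq:mean}
\langle\bfx,\bfv^{(n)}\rangle=\sum_jx_j(\omega_n-a_j)=\sum_ja_j(s-x_j).
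\end{equation}
This number is less than $\sum_ja_j$, so one of the integers $s-x_i$ is at most $0$.
If $s\geq0$, we get $x_i^2\geq s(s-1)$.
If $s<0$, the integers $s-x_j$ are not all zero, because their sum is $(d-1)s$.
Since~\eqref{eq:mean} is nonnegative, one of them is at least $1$.
Then $x_j\leq s-1<0$ and $x_j^2\geq s(s-1)$. In both cases $E(\bfx)\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
By~\eqref{eq:step} and Lemma~\ref{lem:margins}, we have $\omega_n>2\delta_n$,
so Proposition~\ref{prop:red} applies at every step.
Let $\bfx^{(0)}\in\frakP_0$ and define $\bfx^{(n+1)}=\varphi_{\bfv^{(n)}}(\bfx^{(n)})\in\frakP_{n+1}$.
The nonnegative integer $E(\bfx^{(n)})$ decreases each time the point moves.
Hence there are $N$ and $\bfz$ such that $\bfx^{(n)}=\bfz$ for all $n\geq N$.

Let $s=s(\bfz)$. Every index is a pivot after time $N$, so $s-z_j\in\{0,1\}$ for all $j$.
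By Lemma~\ref{lem:nonneg}, these $d$ numbers are not all equal to $1$.
Their sum is $(d-1)s$, so $s\in\{0,1\}$.
If $s=0$, they all vanish and $\bfz=\zero$.
If $s=1$, then $\bfz\in\{0,1\}^d$ has sum $1$, so it is a basis vector.
In both cases $\bfz$ is joined to $\zero$ in $\frakP_N$.
Applying Proposition~\ref{prop:red} $N$ times, we conclude that $\bfx^{(0)}$ is joined to $\zero$ in $\frakP_0$.
\end{proof}

\begin{exam}
Let $\bfv=(1,1+\alpha,1+\alpha+\alpha^2)$, where $\alpha=0.54\ldots$ satisfies $\alpha^3+\alpha^2+\alpha=1$.
The pivots are $1,2,3,1,2,3,\dots$, and the point $(3,-1,0)\in\frakP_0$ has the orbit
\[
(3,-1,0)\mapsto(1,-1,0)\mapsto(1,0,0)\mapsto(1,0,0)\mapsto(0,0,0),
\]
along which $E$ takes the values $8,2,1,1,0$.
\end{exam}

\section{Characterization of the connected critical planes}
\label{sec:main}

It remains to prove the converse of Proposition~\ref{prop:descent} and to express the result in terms of $\Fthree$.

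\subsection{Two lemmas on recurrent indices}

\begin{lemm}
\label{lem:converse}
If $\bfv$ is regular and $\frakP(\bfv,\Omega(\bfv))$ is connected, then every index is recurrent.
\end{lemm}

\begin{proof}
All the planes $\frakP_n$ are connected by Corollary~\ref{cor:red},
so all the margins are positive by Lemma~\ref{lem:bounds}.
By~\eqref{eq:step}, an index whose margin tends to zero is therefore recurrent.
The margins are nonincreasing and their minimum tends to zero by~\eqref{eq:min}, so $a^{(n)}_i\to0$ for some $i$.
This index is recurrent, so $v^{(n)}_i\to0$ and $\omega_n=a^{(n)}_i+v^{(n)}_i\to0$.
Hence every margin tends to zero.
\end{proof}

\begin{lemm}
\label{lem:F3}
A nonzero vector $\bfv\in\Otp$ belongs to $\Fthree$ if and only if it is regular and every index is recurrent.
\end{lemm}

\begin{proof}
If $\bfv$ is regular and every index is recurrent, Lemma~\ref{lem:margins} gives
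$v^{(n)}_j<\|\bfv^{(n)}\|_1/2$ for all $j$ and $n$. This means that $\bfv\in\Fthree$.

Conversely, let $\bfv\in\Fthree$. The strict triangle inequalities exclude a zero coordinate, so $\bfv$ is regular.
Suppose that an index $\ell$ is not recurrent.
By Lemma~\ref{lem:regular}, the other two indices $i$ and $j$ are recurrent, and $v^{(n)}_i+v^{(n)}_j\to0$.
A step with pivot $i$ or $j$ does not change $v^{(n)}_\ell-v^{(n)}_i-v^{(n)}_j$.
This quantity is thus eventually constant, and its limit is nonnegative, which contradicts $\bfv\in\Fthree$.
\end{proof}

\subsection{The main theorem}

\begin{theo}[{\cite[Theorem~5.6]{BJJP}}]
\label{thm:main}
For a nonzero vector $\bfv\in\Otp$, the plane $\frakP(\bfv,\Omega(\bfv))$ is $2$-connected
if and only if one of the following holds:
\begin{enumerate}
\item $\bfv\in\Fthree$;
\item for some $n\in\bbN$, we have $\bfF^n(\bfv)=(0,b,c)$ with $\dim_\bbQ(b,c)=2$.
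\end{enumerate}
\end{theo}

\begin{proof}
We distinguish three cases.

\medskip\noindent
\textbf{Case 1.} The vector $\bfv$ is regular. Then Condition~2 fails.
By Proposition~\ref{prop:descent} and Lemma~\ref{lem:converse}, the plane is connected
if and only if every index is recurrent. By Lemma~\ref{lem:F3}, this is Condition~1.

\medskip\noindent
\textbf{Case 2.} The vector $\bfv$ is irrational but not regular.
Then some $\bfF^n(\bfv)$ is an irrational vector $(0,b,c)$, so Condition~2 holds.
An irrational vector in dimension $2$ has no zero coordinate.
Hence $(b,c)$ is regular, and both of its indices are recurrent by Lemma~\ref{lem:regular}.
Proposition~\ref{prop:descent}, with $d=2$, shows that $\frakP((b,c),\Omega(b,c))$ is connected.
For every $\omega$, the set $\frakP((0,b,c),\omega)=\bbZ\times\frakP((b,c),\omega)$
is connected exactly when its second factor is.
So $\Omega(0,b,c)=\Omega(b,c)$, and the plane of normal vector $\bfF^n(\bfv)$ is connected at this thickness.
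By Corollary~\ref{cor:red}, the plane $\frakP(\bfv,\Omega(\bfv))$ is connected.

\medskip\noindent
\textbf{Case 3.} The vector $\bfv$ is not irrational.
Then Condition~2 fails, and so does Condition~1, by Lemmas~\ref{lem:regular} and~\ref{lem:F3}.
The heights form a discrete set, so $\frakP(\bfv,\Omega(\bfv))=\frakP(\bfv,\omega)$ for some $\omega<\Omega(\bfv)$.
This plane is not connected, by the definition of $\Omega(\bfv)$.
\end{proof}

\end{document}
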